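\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\1}{{\bf 1}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\lie}{{\mathrm{Lie}}}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Root space decompositions beyond finite vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a vertex algebra whose quotient by the nilradical is a commutative algebra of finite type, of Krull dimension $d$. We prove that $V=U\ltimes N$, where $U$ is a self-normalizing, locally Lie nilpotent subalgebra, unique up to inner automorphisms, and $N$ is a canonical ideal with $N^{d+1}=0$. The exponent is best possible for every $d$.

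We then prove that every finite vertex algebra satisfies our hypothesis with $d\le 1$, so that the root space decomposition of D'Andrea and Marchei is a special case. Finally, we characterize the finitely generated commutative vertex algebras all of whose nilpotent extensions have a root space decomposition.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a vertex algebra with translation operator $T$. The nonnegative products make $V$ into a Lie conformal algebra $V^\lie$, and $V$ is called \emph{finite} if it is a finitely generated $\C[T]$-module.

In \cite{D1}, D'Andrea showed that $V^\lie$ is solvable whenever $V$ is finite. D'Andrea and Marchei \cite[Theorem 5.1]{DM} then proved that a finite $V$ is a semidirect product $U\ltimes N$, where $U^\lie$ is nilpotent and self-normalizing, and where the stable term $N=V^{[\infty]}$ of the central series satisfies $N^2=0$. They asked whether the possible subalgebras $U$ are conjugate under inner automorphisms. Omirov and Tan \cite{OT} recently proved that they are, by establishing existence and inner conjugacy of Cartan subalgebras in all finite solvable Lie conformal algebras. These results depend on the conformal Lie theorem and on generalized weight submodules \cite{BDK}, hence on finiteness over $\C[T]$.

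In the first part of this paper we remove that assumption. We only require $V/\Nil V$ to be a commutative algebra of finite type, that is, the coordinate ring of an affine scheme with a vector field. Its dimension $d$ is arbitrary, and nothing is assumed about the nilradical. Theorem \ref{main} states that $V=U\ltimes N$ for a canonical ideal $N$, that the complements of $N$ are conjugate and are parametrized by $N/TN$, and that
$$N^{d+1}=0.$$
In general every finitely generated subalgebra of $U$ is Lie nilpotent. When $V$ is finitely generated as a vertex algebra, $U^\lie$ is nilpotent and $N=V^{[\infty]}$, as in the finite case.

Weights are replaced by Laurent series solutions of the differential equation defined by the vector field, following the description of commutative vertex algebras by jets and loops in \cite{BD,FB}. The ideal $N$ is the part of $V$ that lives on solutions with a pole. A nonzero product of $q$ elements of $N$ gives a solution with $q$ independently moving poles, and this requires $q\le d$. The splitting and conjugacy follow the classical cohomological pattern for nilpotent Lie algebras \cite{Di}, with the conformal cochains of \cite{BKV}.

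In the second part we compare our hypothesis with finiteness, and test its limits. Theorem \ref{finite} shows that if $V$ is finite then $V/\Nil V$ is commutative, of finite type, and of dimension at most one. Thus Theorem \ref{main} contains the theorem of D'Andrea and Marchei, and accounts for the equality $N^2=0$ found there. For every $d\geq 1$ we construct an example with $N^d\neq 0$. The finite type assumption cannot simply be dropped: the decomposition fails for a finitely generated $V$ whose reduced quotient has transcendence degree two, and also for a $V$ with $V/\Nil V=\C(t)$. Theorem \ref{iff} gives the exact condition on a finitely generated commutative vertex algebra under which all its nilpotent extensions decompose.

\section{Preliminaries on vertex algebras}

All vertex algebras are over $\C$ and purely even; see \cite{K,FB} for the basic theory. We write $Y(a,z)=\sum_{n\in\Z}a_{(n)}z^{-n-1}$ and call the operators $a_{(n)}$, $n\ge0$, \emph{nonnegative modes}. A \emph{valued field} is an extension of $\C$ with a real non-archimedean absolute value which is trivial on $\C$.

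\subsection{Products of subspaces}
For subspaces $B,C$ of a vertex algebra $V$, let $B\cdot C$ be the span of the elements $b_{(n)}c$ with $b\in B$, $c\in C$, $n\in\Z$, and let $[B,C]$ be the span of those with $n\geq0$. On $T$-stable subspaces both products are commutative, and the first one is associative \cite{D3}. An ideal $I$ is \emph{nilpotent} if some power $I^p=I\cdot I\cdots I$ vanishes, and \emph{abelian} if $I^2=0$. The \emph{nilradical} $\Nil V$ is the sum of all nilpotent ideals. This sum is directed. As $a\cdot V$ is the ideal generated by $a$, it is also the set of nilpotent elements considered in \cite{DM}.

Set $V^{[0]}=V$, $V^{[k+1]}=[V,V^{[k]}]$, $V'=V^{[1]}$ and $V^{[\infty]}=\bigcap_kV^{[k]}$. We call $V$ \emph{Lie nilpotent} if some $V^{[k]}$ is zero, and \emph{locally Lie nilpotent} if its finitely generated vertex subalgebras are Lie nilpotent. A \emph{complement} of an ideal $N$ is a subalgebra $U$ with $V=U\oplus N$; we then write $V=U\ltimes N$.

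\begin{lemma}[{\cite{D2,D3}; see \cite[Lemma 3.1]{D4}}]\label{bracket}
If $X,B,C$ are subspaces of $V$, and $B,C$ are $T$-stable, then $[X,B]\cdot C\subset[X,B\cdot C]$. In particular, $[X,I]$ is an ideal whenever $I$ is.
\end{lemma}

\begin{cor}\label{solvable}
If $V^\lie$ is solvable, then $V'$ is a nilpotent ideal.
\end{cor}
\begin{proof}
For an ideal $I\subset V'$ we have $I^2\subset[V,V]\cdot I\subset[V,I]=[I,V]$, hence $I^3\subset[I,V]\cdot I\subset[I,I]$. Apply this to the successive terms of the derived series.
\end{proof}

\subsection{Modules and loops}
A module $M$ over a vertex algebra $S$ is always assumed to carry an operator $T$ with $[T,Y(a,z)]=\partial_zY(a,z)$. Submodules and homomorphisms respect $T$. There is then a vertex algebra $S\ltimes M$ in which $M$ is an abelian ideal, so the above notation extends to modules. We say that $M$ is
\begin{itemize}
\item \emph{trivial} if $[S,M]=0$;
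\item \emph{regular} if, for some $k$, all products of $k$ nonnegative modes vanish on $M$;
\item \emph{polar} if $[S,M']=M'$ for every submodule $M'\subset M$, or equivalently if $M$ has no nonzero trivial subquotient.
\end{itemize}
The last two classes are closed under submodules, quotients and extensions, and only the zero module belongs to both.

A commutative vertex algebra $A$ is the same as a commutative associative algebra with a derivation $T$. It is \emph{finitely generated} if it is so as a differential algebra, and \emph{of finite type} if it is finitely generated as an ordinary algebra. A \emph{loop} of $A$ over a commutative $\C$-algebra $R$ is an algebra homomorphism $\phi:A\to R((z))$ with $\phi(Ta)=\partial_z\phi(a)$. Its \emph{polar ideal} $\pp_\phi\subset R$ is generated by the coefficients of negative powers of $z$ in all $\phi(a)$. It suffices to let $a$ run over differential generators of $A$. In particular, $\pp_\phi$ is finitely generated if $A$ is.

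We call $A$ \emph{tame} if it is finitely generated and there is $k\geq1$ such that $\pp_\phi^k=\pp_\phi^{k+1}$ for all loops $\phi$ over all $R$.

\begin{lemma}\label{tame}
If $A$ is of finite type, then it is tame, with $k=1$.
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_r$ generate the algebra $A$, and write $Tx_i=F_i(x_1,\dots,x_r)$ with $F_i$ a polynomial. Replacing $R$ by $R/\pp_\phi^2$, we assume $\pp_\phi^2=0$ and prove $\pp_\phi=0$. Otherwise let $m\ge1$ be the largest pole order of the $\phi(x_i)$. Products of two polar parts vanish, so every $F_i(\phi(x_1),\dots,\phi(x_r))$ has pole order at most $m$. But some $\partial_z\phi(x_i)$ has pole order $m+1$.
\end{proof}

The next lemma is a form of the familiar count of free parameters in Laurent solutions of a differential equation.

\begin{lemma}\label{parameters}
Let $A$ be of finite type and of dimension $d$, and let $\psi$ be a loop over a field, with $\pp_\psi\ne0$. Then the field $K_1$ generated over $\C$ by the coefficients of all $\psi(a)$ has transcendence degree at most $d-1$.
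\end{lemma}
\begin{proof}
The field $E=\Frac\psi(A)\subset K_1((z))$ is $\partial_z$-stable and has transcendence degree at most $d$. The $\C$-derivations $E\to K_1((z))$ therefore form a $K_1((z))$-vector space of dimension at most $d$. It has a connection $D\mapsto\partial_zD-D\partial_z$. Applying the connection to a shortest linear relation shows that horizontal vectors independent over $K_1$ remain independent over $K_1((z))$.

Let $D_1,\dots,D_m$ be $K_1$-independent $\C$-derivations of $K_1$, acting coefficientwise on series. Then $\partial_z,D_1,\dots,D_m$ restrict to horizontal vectors. Suppose that $c\,\partial_z+\sum c_jD_j$ vanishes on $E$, with $c,c_j\in K_1$. Only $\partial_z$ raises the order of a pole, so $c=0$. Then $\sum c_jD_j$ kills generators of $K_1$, so all $c_j$ vanish. Hence $m+1\le d$.
\end{proof}

\section{Representations of Lie nilpotent vertex algebras}

In this section $A$ is tame, with exponent $k$ and differential generators $x_1,\dots,x_r$.

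\subsection{The commutative case}
Let $M$ be an $A$-module. The modes of $A$ generate a commutative algebra $\mathcal O\subset\End M$. If $X\subset M$ is finite, let $R_X$ be the quotient of $\mathcal O$ by the annihilator of $X$. Since $Y(ab,z)=Y(a,z)Y(b,z)$, the map $a\mapsto Y(a,z)$ induces a loop $\phi_X$ over $R_X$.

\begin{lemma}\label{commfitting}
We have $M=M^0\oplus M^\times$, with $M^0$ regular and $M^\times$ polar. Every finite subset of $M^\times$ is fixed pointwise by a finite sum
\begin{equation}\label{unit}
e=\sum_{i}\sum_{n\geq0}f_{in}\,x_{i(n)},\qquad f_{in}\in\mathcal O.
\end{equation}
\end{lemma}
\begin{proof}
Let $M^0$ be the common kernel, and $M^\times$ the sum of the images, of all products of $k$ nonnegative modes. These are submodules. For finite $X\subset M$, the ideal $\pp_{\phi_X}^k$ is finitely generated and equal to its square, so it is generated by an idempotent $e$. This has a representative of the form \eqref{unit}. For $m\in X$ we have $(1-e)m\in M^0$ and $em\in M^\times$, and $em=0$ if $m\in M^0$. If $m=\sum_j f_jm_j$, where each $f_j$ is a product of $k$ nonnegative modes, then $em=m$ as soon as $X$ contains the $m_j$. This proves the decomposition and the last claim, and the last claim shows that $M^\times$ is polar.
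\end{proof}

\subsection{The Fitting decomposition}

\begin{prop}\label{fitting}
Let $S$ be a Lie nilpotent vertex algebra, with a nilpotent ideal $I$ such that $S/I=A$. Then every $S$-module is a direct sum $M=M^0\oplus M^\times$ of a regular and a polar submodule. The summand $M^0$ consists of the vectors killed by all sufficiently long products of nonnegative modes, and $M^\times$ is the stable term of $M\supset[S,M]\supset[S,[S,M]]\supset\cdots$.
\end{prop}
\begin{proof}
Let $0\to P\to E\to Q\to0$ be an exact sequence of $S$-modules, where $P,Q$ are $A$-modules, one trivial and the other polar. We claim that it splits. Put $I_0=I$ and $I_{n+1}=[S,I_n]$, so that $I_n=0$ for large $n$. Suppose that $I_{n+1}$ acts as zero on $E$. By the commutator formula, each mode of an element of $I_n$ commutes on $E$ with all modes of $S$. It kills $P$ and takes values in $P$, so it induces a linear map $Q\to P$ commuting with all modes. This map is zero, because the operators \eqref{unit} vanish on one of the two modules and can be chosen to fix any given vector of the other. By descending induction $I$ acts as zero on $E$, and the sequence splits by Lemma \ref{commfitting}.

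By the long exact sequence, $\Ext^1_S$ vanishes in both directions between finite iterated extensions of trivial $A$-modules and finite iterated extensions of polar $A$-modules. The filtration $M\supset I\cdot M\supset I^2\cdot M\supset\cdots$ refines, by Lemma \ref{commfitting}, to a finite filtration whose factors are trivial or polar $A$-modules. Induction on its length gives $M=M^0\oplus M^\times$, where $M^0$ is built from the trivial factors and $M^\times$ from the polar ones. A nonzero vector of $M^\times$ has nonzero image in some polar factor, where it is fixed by an operator \eqref{unit}. This gives the description of $M^0$, and that of $M^\times$ is immediate.
\end{proof}

\subsection{Extensions by polar modules}
A \emph{derivation} from a vertex algebra $S$ to a module $P$ is a $\C[T]$-linear map $\delta$ such that $\delta(a_{(n)}b)=\delta(a)_{(n)}b+a_{(n)}\delta(b)$ in $S\ltimes P$ for all $n\in\Z$. Each $m\in P$ gives a derivation $m_{(0)}$, which is zero if $m\in TP$.

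\begin{prop}\label{cohomology}
Let $P$ be a polar $A$-module.
\begin{enumerate}
\item If $P$ is an abelian ideal of a vertex algebra $W$, and $W/P=A$ acts on it in the given way, then $P$ has a complement.
\item The map $m\mapsto m_{(0)}$ is a bijection from $P/TP$ onto the space of derivations $A\to P$.
\end{enumerate}
\end{prop}
\begin{proof}
We use the complex of \cite{BKV} for the abelian Lie conformal algebra which is free over $\C[T]$ on the symbols $x_i$. Let $C^q$ consist of the families $\gamma_{i_1\dots i_q}(\lambda_1,\dots,\lambda_q)\in P[\lambda_1,\dots,\lambda_q]$ that are skew under simultaneous permutations of indices and variables. Write $a_\lambda=\sum_{n\ge0}a_{(n)}\lambda^n/n!$ and set
$$(\mathsf d\gamma)_{i_0\dots i_q}=\sum_{s=0}^q(-1)^s\,(x_{i_s})_{\lambda_s}\,\gamma_{i_0\dots\widehat{i_s}\dots i_q},\qquad \partial\gamma=(T+\lambda_1+\dots+\lambda_q)\gamma,$$
the variable $\lambda_s$ being omitted along with $i_s$. Then $\partial$ commutes with $\mathsf d$, and is injective on $C^q$ for $q\ge1$.

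Expanding in the variables identifies $C^\bullet$ with the Koszul complex $\Lambda^\bullet\langle\xi_{in}\rangle\otimes P$, where $1\le i\le r$, $n\geq0$ and $\mathsf d=\sum\xi_{in}\otimes x_{i(n)}$. Given a cocycle, choose $e$ as in \eqref{unit} fixing its coefficients, and put $h=\sum\partial/\partial\xi_{in}\otimes f_{in}$. Then $\mathsf dh+h\mathsf d=1\otimes e$. So $C^\bullet$ is acyclic in all degrees, including zero. The same holds for $C^\bullet/\partial C^\bullet$. Indeed, if $\mathsf d\gamma=\partial\beta$, then $\mathsf d\beta=0$, so $\beta=\mathsf d\alpha$ and $\gamma-\partial\alpha$ is a cocycle.

Below, $\equiv$ denotes congruence modulo $\partial$. For $q\geq1$, reducing modulo $\partial$ amounts to substituting $\lambda_q=-T-\lambda_1-\dots-\lambda_{q-1}$. If $n=(n_i)\in C^1$ is constant, skew-commutativity gives
\begin{equation}\label{dn}
(\mathsf dn)_{ij}(\lambda,\mu)\equiv[x_i{}_\lambda n_j]+[n_i{}_\lambda x_j].
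\end{equation}

(1) Choose lifts $y_i\in W$ of the $x_i$, and put $c_{ij}(\lambda,\mu)=\frac12([y_i{}_\lambda y_j]-[y_j{}_\mu y_i])$. Then $c\in C^2$ and $c_{ij}\equiv[y_i{}_\lambda y_j]$. By the Jacobi identity,
$$(\mathsf dc)_{ijl}(\lambda,\mu,\nu)\equiv[y_i{}_\lambda[y_j{}_\mu y_l]]-[y_j{}_\mu[y_i{}_\lambda y_l]]-[[y_i{}_\lambda y_j]_{\lambda+\mu}y_l]=0.$$
Hence $c\equiv\mathsf dn$ for some $n\in C^1$, which we may take constant. By \eqref{dn}, the elements $y_i-n_i$ have zero $\lambda$-brackets with each other. They generate a commutative subalgebra mapping onto $A$. Its intersection with $P$ is killed by all nonnegative modes of $A$, so it is zero.

(2) For $m\in C^0=P$ we have $(\mathsf dm)_i\equiv-m_{(0)}x_i$. A derivation $\delta$ is determined by the elements $n_i=\delta(x_i)$, and $\mathsf dn\equiv0$ by \eqref{dn}. Acyclicity in degree one gives surjectivity, and acyclicity in degree zero gives injectivity.
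\end{proof}

\section{Root space decomposition}

Our main result is the following.

\begin{thm}\label{main}
Let $V$ be a vertex algebra such that $V/\Nil V$ is commutative and of finite type, with Krull dimension $d$.
\begin{enumerate}
\item[(a)] There is a smallest ideal $N$ such that $V/N$ is locally Lie nilpotent. We have $V=U\ltimes N$ for a subalgebra $U$ which is self-normalizing in $V^\lie$.
\item[(b)] If $\Nil V$ is nilpotent, which is the case when $V$ is finitely generated, then $U$ is Lie nilpotent and $N=V^{[\infty]}$.
\item[(c)] $N^{d+1}=0$.
\item[(d)] The map $n\mapsto\exp(n_{(0)})U$ is a bijection from $N/TN$ onto the set of complements of $N$.
\end{enumerate}
\end{thm}

\subsection{Existence of the decomposition}\label{existence}
We treat two situations together. Let $J$ be an ideal of $V$ such that $A=V/J$ is commutative, and assume one of the following:
\begin{enumerate}
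\item[(I)] $J$ is nilpotent and $A$ is tame;
\item[(II)] $J=\Nil V$ and $A$ is of finite type.
\end{enumerate}

\begin{lemma}\label{supplement}
There is a finitely generated Lie nilpotent subalgebra $S\subset V$ such that $S+J=V$ and $I=S\cap J$ is a nilpotent ideal of $S$. If $V$ is finitely generated, then $J$ is nilpotent.
\end{lemma}
\begin{proof}
Finite generation of $S$ can be arranged at the end, by passing to the subalgebra generated by lifts of generators of $A$.

In case (I), let $J^{p+1}=0$ and argue by induction on $p$, the case $p=0$ being clear. By induction $V/J^p$ has a Lie nilpotent subalgebra mapping onto $A$. Let $W\subset V$ be its preimage, and put $L=W\cap J$. Since $J^p\cdot L=0$, the ideal $L$ is a module over $W/J^p$. Proposition \ref{fitting} splits it into ideals $L^0\oplus L^\times$ of $W$. As $L/J^p$ is regular, $L^\times\subset J^p$, so $L^\times$ is an abelian ideal and a polar $A$-module. By Proposition \ref{cohomology}, its image in $W/L^0$ has a complement. The preimage $S$ of this complement in $W$ is Lie nilpotent, because $S/L^0\simeq A$ is commutative and $L^0$ is regular.

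In case (II), write $A=\C[x_1,\dots,x_r]/(G_1,\dots,G_s)$ and $Tx_i=F_i(x)$. Choose lifts $y_i\in V$ of the $x_i$, and evaluate polynomials on them using any fixed normal ordering. The finitely many nonzero elements among
$$y_{i(n)}y_j\ (n\ge0),\qquad Ty_i-F_i(y),\qquad G_l(y)$$
lie in $\Nil V$, hence in a nilpotent ideal $J_0$ of $V$. Let $V_0$ be the subalgebra generated by the $y_i$ and $J_0$. Then $V_0/J_0$ is commutative, is generated by the $y_i$ as an ordinary algebra, and satisfies the relations of $A$. So $V_0/J_0\to A$ is an isomorphism, that is, $V_0\cap J=J_0$. By Lemma \ref{tame}, case (I) applies to $V_0$ and provides $S$. If $V$ is finitely generated, then $V=V_0+J_1$ for some nilpotent ideal $J_1\supset J_0$, and so $J=J_1$.
\end{proof}

Fix $S$ and $I$ as in the lemma. Decompose the $S$-module $V$ by Proposition \ref{fitting}, and set
$$U=V^0,\qquad N=V^\times.$$

\begin{prop}\label{split}
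The subspace $N$ is the smallest ideal of $V$ with locally Lie nilpotent quotient, and $U$ is a self-normalizing complement of $N$. If $J$ is nilpotent, then $U$ is Lie nilpotent and $N=V^{[\infty]}$.
\end{prop}
\begin{proof}
Being the stable term of $V\supset[S,V]\supset\cdots$, the subspace $N$ is an ideal by Lemma \ref{bracket}. Clearly $S\subset U$. For $a\in S$ and $m\ge0$, the identity
$$a_{(m)}(b_{(n)}c)=b_{(n)}(a_{(m)}c)+\sum_{j\geq0}\binom mj(a_{(j)}b)_{(m+n-j)}c$$
shows that if sufficiently long products of nonnegative modes of $S$ kill $b$ and $c$, then the same is true of $b_{(n)}c$. So $U$ is a subalgebra. If $n\in N$ normalizes $U$, then $[S,n]\subset U\cap N=0$, whence $n\in V^0\cap N=0$. Thus $U$ is self-normalizing.

Let $J_1$ be a nilpotent ideal of $V$, and put $L=U\cap J_1$. The subalgebra $S+L$ has the finite filtration $S+L\supset L\supset L^2\supset\cdots$. On each factor $L$ acts as zero and $S$ acts regularly, so $S+L$ is Lie nilpotent. Since $U=S+(U\cap J)$, it follows that $U$ is locally Lie nilpotent, and Lie nilpotent if $J$ is nilpotent. In the latter case $V^{[k]}\subset N$ for large $k$, while $[S,N]=N$ gives $N\subset V^{[k]}$ for all $k$.

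Finally, let $\overline V$ be a locally Lie nilpotent quotient of $V$, and let $n\in N$. The $S$-submodule of $\overline V$ generated by the image of $n$ is polar. It lies in a finitely generated subalgebra containing the image of $S$, so it is also regular. Hence it is zero.
\end{proof}

This proves parts (a) and (b) of Theorem \ref{main}. For the rest of the section we are in case (II).

\subsection{The nilpotence index}
Suppose that $N^q\neq0$, where $q\ge1$. We prove (c) by constructing a loop with a pole whose coefficients generate a field of transcendence degree at least $q-1$. Lemma \ref{parameters} then gives $q\le d$.

\smallskip
\emph{Step 1: a residue formula.}
Put $z_1=0$ and $F=\C(z_2,\dots,z_q)$. Choose multiplicatively independent numbers $\rho_2,\dots,\rho_q\in(0,1)$. Give $V[[z_2,\dots,z_q]]$ the norm $|\sum v_\alpha z^\alpha|=\max\{\rho^\alpha\mid v_\alpha\ne0\}$. The same rule makes $F$ into a valued field, and
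$$\mathbb V=F\otimes_{\C[z_2,\dots,z_q]}V[[z_2,\dots,z_q]]$$
into a normed $F$-vector space. By locality, $Y(v_q,z_q)\cdots Y(v_2,z_2)v_1$ is the expansion of an element $\mu(v_1,\dots,v_q)\in\mathbb V$, whose denominator is a product of factors $z_i-z_j$. Extend $\mu$ by $F$-multilinearity.

Let $a\in V$ and $f\in F[z,(z-z_1)^{-1},\dots,(z-z_q)^{-1}]$. Define $a[f]=\Res_zf(z)Y(a,z)$, where $f$ is expanded in nonnegative powers of the $z_i$. If $f=z^l\prod_{i\ge2}(z-z_i)^{-m}$, then $a[f]$ is a power series in $z_2,\dots,z_q$ with coefficients in $\End V$, so it acts on $\mathbb V$ with norm at most $1$. By linearity every $a[f]$ is a bounded operator on $\mathbb V$. We have
\begin{equation}\label{ward}
a[f]\,\mu(v_1,\dots,v_q)=\sum_{i=1}^q\mu\big(v_1,\dots,\Res_xf(z_i+x)Y(a,x)v_i,\dots,v_q\big).
\end{equation}
Indeed, by locality and associativity \cite[\S\S3.2, 4.5]{FB}, the series $Y(a,z)\mu(v_1,\dots,v_q)$ and $\mu(\dots,Y(a,z-z_i)v_i,\dots)$ are expansions of a single element of $V[[z,z_2,\dots,z_q]]$ divided by a product of factors $z-z_i$ and $z_i-z_j$. Its homogeneous components are rational functions, and \eqref{ward} is the residue theorem applied to each of them.

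\smallskip
\emph{Step 2: passing to loops over a valued field.}
Write $I^0\cdot N=N$. Since $I$ is nilpotent, we may choose $p_1,\dots,p_q\geq0$ of maximal sum such that $\mu$ is nonzero on $\prod_iI^{p_i}\cdot N$. There $\mu$ factors through the polar $A$-modules $M_i=I^{p_i}\cdot N/I^{p_i+1}\cdot N$. Choose $m_i\in M_i$ with $\mu(m_1,\dots,m_q)\ne0$. Let $\phi_i:A\to R_i((x))$ be the loop attached to $\{m_i\}$ before Lemma \ref{commfitting}. By that lemma, $\pp_{\phi_i}=R_i$.

Put $\mathcal R=F\otimes R_1\otimes\dots\otimes R_q$. We regard $\mu$ as the nonzero $F$-linear map $\mathcal R\to\mathbb V$ sending $r_1\otimes\dots\otimes r_q$ to $\mu(r_1m_1,\dots,r_qm_q)$. For $a\in A$, set
$$\langle a,f\rangle=\sum_{i=1}^q\Res_xf(z_i+x)\phi_i(a)\in\mathcal R.$$
These elements generate $\mathcal R$ over $F$, since $f$ can be chosen to agree with a given power of $z-z_i$ to high order at $z_i$, and to vanish to high order at the other points. If $\tilde a\in S$ lifts $a$, then \eqref{ward} reads $\mu(\langle a,f\rangle s)=\tilde a[f]\mu(s)$ for $s\in\mathcal R$. Therefore
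$$\|r\|=\inf\{C\geq0\mid |\mu(rs)|\le C|\mu(s)|\text{ for all }s\in\mathcal R\}$$
is finite for all $r\in\mathcal R$. It is a submultiplicative seminorm extending the absolute value of $F$, and $\|\langle a,z^l\rangle\|\le1$ for all $l\in\Z$.

Every nonzero commutative Banach ring has a bounded multiplicative seminorm \cite[Theorem 1.2.1]{Be}. Applying this to the separated completion of $\mathcal R$, we obtain a complete valued field $K$ and a homomorphism $\chi:\mathcal R\to K$ with $|\chi(r)|\le\|r\|$. It is isometric on $F$, which we identify with its image. Each loop $\psi_i=\chi\circ\phi_i$ has a nonzero polar ideal. Since $A$ is not a finite union of proper subspaces, there is $a\in A$ such that every $\psi_i(a)$ has a pole, say of order $n_i\ge1$.

\smallskip
\emph{Step 3: the first loop determines the other poles.}
Let $g=\psi_1(a)\in K((z))$ and $Q=\prod_{i\ge2}(z-z_i)^{n_i}$. We claim that, for $P\in K[z]$,
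\begin{equation}\label{minimal}
Pg\text{ has bounded coefficients}\iff Q\text{ divides }P.
\end{equation}
As $|\chi(\langle a,z^l\rangle)|\le1$ for all $l$, the sequence
$$\sum_{i=1}^q\Res_xP(z_i+x)(z_i+x)^{-n-1}\psi_i(a),\qquad n\in\N,$$
is bounded. Its term $i=1$ is the coefficient of $z^n$ in $Pg$. For $i\geq2$ the $i$-th term is $c_i(n)z_i^{-n}$, where $c_i$ is a polynomial. By the binomial expansion, $c_i=0$ exactly when $P(z_i+x)\psi_i(a)$ has no pole, that is, when $(z-z_i)^{n_i}$ divides $P$. If some $c_j$ is nonzero, a suitable polynomial in the shift operator turns $\sum_{i\ge2}c_i(n)z_i^{-n}$ into $z_j^{-n}$. The latter sequence is unbounded, hence so is the former. This proves \eqref{minimal}.

Let $K_1\subset K$ be the field generated by the coefficients of $\psi_1$, and $\widehat K_1$ its closure. Choose a $\widehat K_1$-linear projection $\pi$ from the $\widehat K_1$-span of the coefficients of $Q$ onto $\widehat K_1$. It is bounded, as its domain is finite-dimensional over a complete field. So $\pi(Q)g=\pi(Qg)$ has bounded coefficients. Since $\pi(Q)$ is monic of the same degree as $Q$, \eqref{minimal} gives $Q=\pi(Q)\in\widehat K_1[z]$.

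Thus $z_2,\dots,z_q$ are algebraic over $\widehat K_1$, and a positive power of each $\rho_i=|z_i|$ lies in $|\widehat K_1^\times|=|K_1^\times|$. Elements with multiplicatively independent absolute values are algebraically independent over $\C$. Hence $K_1$ has transcendence degree at least $q-1$, and (c) is proved. \qed

\subsection{Conjugacy of complements}
We now prove (d). For $n\in N$, the derivation $n_{(0)}$ maps $V$ into $N$ and $N^p$ into $N^{p+1}$. Moreover $[m_{(0)},n_{(0)}]=(m_{(0)}n)_{(0)}$. By (c) and the Campbell--Hausdorff formula, the operators $\exp(n_{(0)})$ form a group $G$ of automorphisms of $V$ preserving $N$. Each depends only on the class of $n$ in $N/TN$.

Put $W=S\ltimes N$ and $L=I+N$. Then $L$ is a nilpotent ideal of $W$ with quotient $A$. The ideals $N_0=N$, $N_{p+1}=L\cdot N_p$ of $W$ decrease to zero, and each $N_p/N_{p+1}$ is a polar $A$-module.

Let $U'$ be a complement of $N$ in $V$. Then $S'=U'\cap W$ is a complement of $N$ in $W$. Suppose that $S'\subset S+N_p$, as is true for $p=0$. Modulo $N_{p+1}$, the subalgebra $S'$ is the graph of a derivation $\delta:S\to N_p/N_{p+1}$. The restriction of $\delta$ to $I$ is a homomorphism from a regular to a polar $S$-module, so it vanishes. By Proposition \ref{cohomology}, $\delta$ is induced by $m_{(0)}$ for some $m\in N_p$. Then $\exp(-m_{(0)})S'\subset S+N_{p+1}$. After finitely many steps we obtain $g\in G$ with $gU'\supset S$. The $S$-module $gU'\simeq V/N$ is regular, so $gU'\subset V^0=U$, and equality holds because both are complements of $N$.

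Next suppose that $m\in N$ and $m_{(0)}U=0$. If $m\in TN+N_p$, Proposition \ref{cohomology}(2) applied to $N_p/N_{p+1}$ gives $m\in TN+N_{p+1}$. Hence $m\in TN$. If $\exp(m_{(0)})$ preserves $U$, so does its logarithm; then $m_{(0)}U\subset U\cap N=0$, and $m_{(0)}=0$. So $G$ acts freely on the set of complements. Finally, $\exp(n_{(0)})=\exp(n'_{(0)})$ implies $(n-n')_{(0)}=0$, hence $n-n'\in TN$. This completes the proof of Theorem \ref{main}. \qed

\begin{rem}
If $V=U\ltimes N$ with $U$ Lie nilpotent and $N$ a nilpotent ideal, then $V^\lie$ is solvable, and $V/\Nil V$ is commutative by Corollary \ref{solvable}. So commutativity of $V/\Nil V$ is necessary for a decomposition as in (b) and (c).
\end{rem}

\section{Structure of finite vertex algebras}

We now show that finite vertex algebras fall within the scope of Theorem \ref{main}.

\begin{thm}\label{finite}
If $V$ is a finite vertex algebra, then $\Nil V$ is nilpotent, and $V/\Nil V$ is a reduced commutative algebra of finite type and of Krull dimension at most one.
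\end{thm}

Together with Theorem \ref{main}, this gives the decomposition of \cite{DM}, including $N^2=0$, and the inner conjugacy of complements proved in \cite{OT}.

\subsection{The case of a domain}

\begin{prop}\label{curve}
Let $A$ be a differential domain which is a finitely generated $\C[T]$-module. Then $A$ is of finite type and of dimension at most one.
\end{prop}

The proof studies a generic solution at the boundary of its non-archimedean disc of convergence, using an auxiliary polynomial as in transcendence theory. We first construct a seminorm that only sees the tail of a series.

\begin{lemma}\label{tail}
Let $K$ be a valued field. Let $w_1,\dots,w_s\in K[[z]]$ have bounded coefficients, and suppose that the least of their radii of convergence is $1$. Then there are a $\partial_z$-stable $K$-subalgebra $\mathcal B\subset K[[z]]$ containing $z$ and the $w_i$, and an ultrametric $K$-seminorm $\nu$ on $\mathcal B$ which vanishes on $K[z]$ but not on all the $w_i$, with the following properties. For $f=\sum f_nz^n$ and $g$ in $\mathcal B$, and with $\|f\|=\max(\sup_n|f_n|,\nu(f))$,
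\begin{gather*}
\limsup_n|f_n|\le\nu(f)=\nu(zf)=\nu(\partial_zf),\\
\nu(fg)\le\max(\|f\|\nu(g),\nu(f)\|g\|),\qquad\|fg\|\le\|f\|\,\|g\|.
\end{gather*}
\end{lemma}
\begin{proof}
Put $v_n=-\log\max_i|w_{i,n}|\in\R\cup\{+\infty\}$. This sequence is bounded below, and $\liminf v_n/n=0$. We look for a concave nondecreasing function $h$ with $h(0)=0$ and $h(n+1)-h(n)\to0$, such that $\limsup(h(n)-v_n)$ is a real number.

If $v_n$ does not tend to $+\infty$, take $h=0$. Otherwise, change finitely many terms so that $v_0=0<v_n$ for $n>0$, and put $n_0=0$. Suppose that $n_j$ has been chosen with $v_n>v_{n_j}$ for all $n>n_j$. For a large constant $C$, choose $n_{j+1}$ among the finitely many $n>n_j$ with $v_n\le C$ so as to minimize the slope $(v_n-v_{n_j})/(n-n_j)$. This slope is positive, and since $\liminf v_n/n=0$ we can make it less than half the previous one. By minimality, $v_n$ lies on or above the resulting chord for $n_j\le n\le n_{j+1}$, and $v_n>v_{n_{j+1}}$ for $n>n_{j+1}$. The union of these chords is the graph of a suitable $h$.

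Set $\nu(f)=\limsup|f_n|e^{h(n)}$ and $\mathcal B=\{f\mid\nu(f)<\infty\}$. Only the product inequalities need a comment. Fix $l$, and consider the quantities $|f_j||g_{n-j}|e^{h(n)}$ as $n\to\infty$. Those with $j\le l$ or $n-j\le l$ contribute at most $\|f\|\nu(g)$ or $\nu(f)\|g\|$. As $h$ is subadditive, the others are bounded by
$$\sup_{j>l}|f_j|e^{h(j)}\cdot\sup_{j>l}|g_j|e^{h(j)},$$
which tends to $\nu(f)\nu(g)$ as $l\to\infty$. Both inequalities follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{curve}]
Let $r$ be the rank of $A$ over $\C[T]$, and let $w_1,\dots,w_s$ be module generators. Any $u\in A\setminus\C$ is transcendental over $\C$. A nontrivial $\C[T]$-linear relation among $u,\dots,u^{r+1}$ can be written as $T^mg(u)=\sum_{j<m}T^jg_j(u)$, with $g$ a nonconstant polynomial and $m\geq1$. It shows that $\C[u,\dots,T^{m-1}u,g'(u)^{-1}]$ is $T$-stable. Applying this to the $w_i$, we see that $A$ lies in a differential algebra $B\subset\Frac A$ of finite type.

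Suppose that $x,y\in A$ are algebraically independent. We may assume $w_1=x$. We derive a contradiction in three steps.

\smallskip
\emph{Step 1: an embedding into power series.}
Choose an algebraically closed valued field $K\supset B$ with value group $\R_{>0}$, such that $|a|=2^{\deg a}$ for nonzero $a\in\C[x,y]$. The element $T^nw_i$ is a polynomial of degree $O(n)$ in generators of $B$. So $\rho=\limsup_n\max_i|T^nw_i|^{1/n}$ is finite.

For $0<t<1/\rho$, put $|a|_t=\max_n|T^na|t^n$. This is a Gauss norm of the series $e^{zT}a$, hence multiplicative on $A$, and $|Ta|_t\le|a|_t/t$. Write each $w_i^2$ as a $\C[T]$-combination of the $w_j$, with coefficients of degree at most $m$. We obtain
$$2\le\max_i|w_i|_t\le\max(1,t^{-m}).$$
It follows that $\rho>1$ and, letting $t\to1/\rho$, that $|T^nw_i|\le\rho^{n+m}$.

Choose $\tau\in K$ with $|\tau|=\rho$, and embed $A$ in $K[[z]]$ by $a\mapsto e^{zT/\tau}a$. Then $T$ becomes $\tau\partial_z$, and Lemma \ref{tail} applies to the $w_i$. Thus $A\subset\mathcal B$ and $\nu(Ta)=\rho\,\nu(a)$. Fix $u\in A$ with $\nu(u)>0$, and set $\epsilon=\nu(u)/\|u\|\le1$. The product inequality gives, for $f\in\mathcal B$ and $c>0$,
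\begin{equation}\label{small}
\|f\|<c\ \text{ and }\ \nu(f)<\epsilon c\quad\Longrightarrow\quad\nu(fu)<c\,\nu(u).
\end{equation}

\smallskip
\emph{Step 2: an auxiliary polynomial.}
For $j\in\Z$, let $A_j=\{a\in A\mid\nu(a)\le\rho^j\}$. We claim that $\dim_\C A_{j+1}/A_j\le r$. Indeed, a nontrivial $\C[T]$-linear relation among $r+1$ elements of $A_{j+1}$ has the form $T^lb=\sum_{i<l}T^ib_i$, where $b$ is a nontrivial $\C$-linear combination of these elements and $b_i\in A_{j+1}$. It forces $b\in A_j$.

Let $a$ range over the polynomials in $x,y$ of degree at most $n$ without constant term. They form a space of dimension at least $n^2/2$. By submultiplicativity, $a$ and $au$ lie in $A_{Cn}$ for an integer $C$ independent of $n\geq 1$. For fixed $l$, requiring $a,au\in A_{-l}$ imposes at most $2r(Cn+l)$ linear conditions. So there is a nonzero $a=\sum a_jz^j$ of this kind with
$$\nu(a)<\epsilon,\qquad\nu(au)<\nu(u).$$
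Moreover $\|a\|\ge|a_0|=2^{\deg a}>1$.

\smallskip
\emph{Step 3: two incompatible equations.}
Let $\kappa$ be the residue field of $K$, and let $\mathcal D=\kappa\langle z,\partial_z\rangle$ be the Weyl algebra. The quotient
$$\{f\in\mathcal B\mid\nu(f)\le\nu(u)\}\big/\{f\in\mathcal B\mid\nu(f)<\nu(u)\}$$
is a $\mathcal D$-module, in which the class $\bar u$ is nonzero.

As $\limsup|a_j|\le\nu(a)<\|a\|$, there is a last index $k$ with $|a_k|=\|a\|$. The truncation $p=\sum_{j\le k}a_jz^j$ satisfies $\|a-p\|<\|a\|$. By \eqref{small}, $\nu((a-p)u)<\|a\|\nu(u)$, hence $\nu(pu)<\|a\|\nu(u)$. Therefore $\bar u$ is killed by a nonzero element of $\kappa[z]$, namely the reduction of $p/a_k$.

Next put $b=T^ka\in A$ and $\beta=T^kp\in K$. Then $|\beta|=\rho^k\|a\|>1$, $\|b-\beta\|<|\beta|$ and $\nu(b)<\epsilon|\beta|$. The product inequalities give $\|b^i-\beta^i\|<|\beta|^i$ and $\nu(b^i-\beta^i)<\epsilon|\beta|^i$ for all $i\geq0$. By \eqref{small},
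$$\nu(b^iu-\beta^iu)<|\beta|^i\nu(u).$$
Take a nontrivial relation $\sum_{i=0}^r\sum_jc_{ij}T^j(b^iu)=0$ with $c_{ij}\in\C$, and let $c=\max\{|\beta|^i\rho^j\mid c_{ij}\ne0\}$. The operator $\Theta=\sum c_{ij}\beta^i\tau^j\partial_z^j$ satisfies $\nu(\Theta u)<c\,\nu(u)$. Since $|\beta|>1$, the largest absolute value of a coefficient of $\Theta\in K[\partial_z]$ is exactly $c$. So $\bar u$ is also killed by a nonzero element of $\kappa[\partial_z]$.

This is impossible. For nonzero $f\in\kappa[z]$, the module $\mathcal D/\mathcal Df$ has a finite filtration with factors $\mathcal D/\mathcal D(z-\alpha)$, $\alpha\in\kappa$. These are simple, and free over $\kappa[\partial_z]$. Hence no quotient of $\mathcal D/\mathcal Df$ has $\kappa[\partial_z]$-torsion.

\smallskip
We conclude that $\Frac A=\Frac B$ has transcendence degree at most one. If $A\ne\C$, this is the function field of a smooth projective curve. The set $\Sigma$ of poles of elements of $A$ is finite, since $A\subset B$. Choose $a\in A$ with a pole at every point of $\Sigma$. The ring of functions regular outside $\Sigma$ is a finite $\C[a]$-module containing $A$. So $A$ is finite over $\C[a]$.
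\end{proof}

\subsection{Proof of the general statement}

\begin{lemma}\label{nil}
Let $A$ be a commutative differential algebra, finitely generated over $\C[T]$. Then its nilradical $\mathfrak n$ as an ordinary algebra is a nilpotent differential ideal.
\end{lemma}
\begin{proof}
In characteristic zero $\mathfrak n$ is $T$-stable. The ranks of its powers stabilize, so for some power $I$ of $\mathfrak n$ the $\C[T]$-module $I/I^2$ is torsion. Choose $\C[T]$-generators $w_i$ of $I$, and a monic polynomial $p$ with $p(T)w_i\in I^2$ for all $i$. We consider monomials in the elements $T^jw_i$. The degree of a monomial is its number of factors, and its weight is the sum of the exponents $j$.

Let $E$ be the span of the $T^jw_i$ with $j<\deg p$. As $E$ is finite-dimensional and consists of nilpotent elements, $E^{n_0}=0$ for some $n_0$. Dividing $T^j$ by $p$, we find a constant $C$ such that each $T^jw_i$ is a combination of quadratic monomials of weight at most $j+C$ and of monomials of degree one, lying in $E$, of weight at most $j$.

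Substitute these expressions into a monomial of degree $n\geq n_0$ and weight $\omega$. The terms involving only factors from $E$ vanish. The others have degree $n+l$ and weight at most $\omega+Cl$, for various $l\geq1$. Iterating, we write the monomial as a combination of monomials of arbitrarily large degree $n'$ and of weight at most $(C+1)n'$. In such a monomial at least half of the factors have $j\le2C+2$. These factors come from a fixed finite set of nilpotent elements, so the monomial vanishes for large $n'$. Thus $I^{n_0}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
The Lie conformal algebra underlying a finite vertex algebra is solvable \cite{D1}. So $V'$ is nilpotent by Corollary \ref{solvable}. By Lemma \ref{nil}, the preimage in $V$ of the ordinary nilradical of $V/V'$ is a nilpotent ideal. The quotient $A$ by this ideal is reduced, so the ideal equals $\Nil V$.

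In a reduced differential algebra, annihilators are differential ideals. Hence $A$ satisfies the ascending chain condition on annihilators. It therefore has finitely many minimal primes $P_i$, each of which is an annihilator and so is differential. By Proposition \ref{curve}, the algebra $\prod_iA/P_i$ is of finite type and of dimension at most one. It contains $A$ and is a finite $A$-module. The Artin--Tate lemma now shows that $A$ is of finite type, of the same dimension.
\end{proof}

\section{Sharpness and counterexamples}

\subsection{Optimality of the exponent}

\begin{thm}\label{sharp}
For every $d\geq1$ there is a vertex algebra $V$, generated by two elements, such that $V/\Nil V$ is a polynomial ring in $d$ variables and $(V^{[\infty]})^d\ne0$.
\end{thm}
\begin{proof}
Let $W$ be the universal enveloping vertex algebra of the Lie conformal algebra $\C[T]h\oplus\C[T]e$, where $[h_\lambda e]=e$ and $[h_\lambda h]=[e_\lambda e]=0$. It has a basis obtained by applying to $\1$ first a monomial in the negative modes of $e$, and then a monomial in those of $h$. It is graded, $W=\bigoplus_{k\geq0}W_k$, by the eigenvalues of $h_{(0)}$. Here $W_0$ is the algebra of differential polynomials in $h$. Put
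$$u=(T+h)^{d+1}\1\in W_0,\qquad V=W\Big/\Big(u\cdot W+\sum_{k>d}W_k\Big).$$
The element $u$ is the sum of $T^dh$ and a polynomial in lower derivatives. So the degree zero part of $V$ is the polynomial ring $\C[h,Th,\dots,T^{d-1}h]$. The part of positive degree is a nilpotent ideal on which $h_{(0)}$ is invertible. It thus equals both $\Nil V$ and $V^{[\infty]}$. It remains to show that $e_{(-1)}^d\1\ne0$ in $V$.

Let $\ell\in W^*$ be the coefficient of the basis vector $e_{(-1)}^d\1$. It vanishes on $W_k$ for $k\neq d$, and on $h_{(n)}W$ for $n<0$. Put $E=Y(e,z_1)\cdots Y(e,z_d)\1$ and $P(x)=\prod_i(x-z_i)$. Expanding in nonnegative powers of the $z_i$, we have
$$\ell(E)=1,\qquad\sum_{n\ge0}h_{(n)}x^{-n-1}E=\sum_i\frac1{x-z_i}\,E=\frac{P'(x)}{P(x)}\,E.$$
All modes of $h$ commute. Hence, for $a_1,\dots,a_m\in W_0$,
$$\ell\big(Y(a_1,x_1)\cdots Y(a_m,x_m)E\big)=\prod_j\tilde a_j(x_j),$$
where $\tilde a$ is obtained from $a$ by substituting $P'/P$ for $h$ and $\partial_x$ for $T$. Now $\tilde u=P^{(d+1)}/P=0$. The coefficients of the series $Y(a_2,x_2)\cdots Y(a_m,x_m)E$ span $W_d$, so taking $a_1=u$ gives $\ell(u\cdot W)=0$. Thus $\ell$ descends to $V$, and it is nonzero on $e_{(-1)}^d\1$.
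\end{proof}

\subsection{Counterexamples outside finite type}
Let $\phi:A\to R((z))$ be a loop. Define an $A$-module $M_\phi=\C[T]\otimes R$ by
$$Y(a,z)(p(T)\otimes r)=p(T-\partial_z)\,\phi(a)r.$$
Equivalently, $Y(a,z)$ is the series $\phi(a)$ with $z$ shifted by the locally nilpotent operator $-\partial/\partial T$. In this form the module axioms are immediate. For an ideal $\mathfrak a\subset R$ we have $[A,\C[T]\otimes\mathfrak a]=\C[T]\otimes\pp_\phi\mathfrak a$. Therefore
\begin{equation}\label{series}
(A\ltimes M_\phi)^{[k]}=\C[T]\otimes\pp_\phi^k,\qquad k\ge1.
\end{equation}

\begin{thm}\label{iff}
For a finitely generated commutative vertex algebra $A$, the following are equivalent.
\begin{enumerate}
\item $A$ is tame.
\item Every vertex algebra $V$ with a nilpotent ideal $J$ such that $V/J\simeq A$ is of the form $U\ltimes V^{[\infty]}$, with $U$ Lie nilpotent and self-normalizing.
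\item The central series of every such $V$ stabilizes.
\end{enumerate}
\end{thm}
\begin{proof}
Proposition \ref{split}, in case (I), shows that (1) implies (2). If (2) holds, then $V/V^{[\infty]}$ is Lie nilpotent, which gives (3). If $A$ is not tame, choose for each $k\geq1$ a loop $\phi_k$ with $\pp_{\phi_k}^k\ne\pp_{\phi_k}^{k+1}$. By \eqref{series}, the central series of $A\ltimes\bigoplus_kM_{\phi_k}$ does not stabilize.
\end{proof}

\begin{ex}
Let $A=\C[s]+st^{-1}\C[s,t^{-1}]$, with $T=\partial/\partial t$. This differential domain is generated by $s$ and $s/t$, and has transcendence degree two. The substitution $t\mapsto z$ is a loop $\phi$ over $\C[s]$, with $\pp_\phi=(s)$. The vertex algebra $V=A\ltimes M_\phi$ has three generators, and $V/\Nil V=A$. By \eqref{series}, $V^{[\infty]}=0$ although $V$ is not Lie nilpotent. So in Theorem \ref{main} one cannot replace finite type by finite generation, even together with finite transcendence degree.
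\end{ex}

\begin{ex}
Let $A=\C(t)$, with $T=d/dt$, and let $R$ be the algebra of all functions $\C\to\C$. Taking Laurent expansions at all points simultaneously gives a loop $\phi(f)=(f(c+z))_{c\in\C}$ over $R$. Its polar ideal consists of the finitely supported functions, and equals its square. So the central series of $V=A\ltimes M_\phi$ stabilizes at $N=\C[T]\otimes\pp_\phi\neq M_\phi$, and $V/N$ is commutative.

A complement $U$ of $N$ would be commutative. Then $U\cap M_\phi$ would be nonzero, and would be killed by all nonnegative modes of $U+M_\phi=V$. But the zero mode of $(t-c)^{-1}$ acts on $M_\phi$ as the projection onto the coordinate $c$, so no nonzero vector is killed by all of them. Hence $N$ has no complement. Theorem \ref{main} therefore fails for localizations of algebras of finite type, already in transcendence degree one.
\end{ex}

\end{document}
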